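\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Convergence, Its Rate, and Log-Periodic Oscillations in the Dirichlet Problem with Degeneration on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An operator that degenerates across the boundary of a domain is regularized by an elliptic term of order $\eps^2$. We find the asymptotics of the solution to the Dirichlet problem, uniformly over bounded boundary data. The boundary may have any number of attracting, neutral and repelling components, and the linearized operator need not be elliptic. The solution converges unless a certain resonance occurs. At resonance it may oscillate periodically in $\ln\eps$, even under the stated hypotheses of the limit theorem of Freidlin and Koralov. Under a condition weaker than ellipticity of the linearization, we obtain a power rate of convergence, with an exponent that in general cannot be improved.
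\end{abstract}

\section{Introduction}

Consider a bounded connected domain $D\subset\R^d$, $d\ge2$, whose boundary is $C^4$-smooth and has connected components $S_1,\dots,S_m$. We are given vector fields $v_0,\dots,v_n,\tilde v_0,\dots,\tilde v_n\in C^3(\overline D)$, identified with first order operators, and we put
\[
L=v_0+\frac12\sum_{i=1}^nv_i^2,\qquad \tilde L=\tilde v_0+\frac12\sum_{i=1}^n\tilde v_i^2,\qquad L^\eps=L+\eps^2\tilde L .
\]
The following conditions are in force throughout:

(a) on $\partial D$, the fields $v_0,\dots,v_n$ are tangent to $\partial D$, and $v_1,\dots,v_n$ span the tangent space;

(b) $v_1,\dots,v_n$ span $\R^d$ at each point of $D$;

(c) $\tilde v_1,\dots,\tilde v_n$ span $\R^d$ at each point of $\overline D$.

\noindent
Our subject is the behavior, as $\eps\downarrow0$, of the solution to
\begin{equation}\label{dir}
L^\eps u^\eps_\psi=0\ \text{ in }D,\qquad u^\eps_\psi=\psi\ \text{ on }\partial D,
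\end{equation}
where $\psi\in C(\partial D)$. If $X^\eps_t$ is the diffusion generated by $L^\eps$ and $\tau^\eps$ is its exit time from $D$, then $u^\eps_\psi(x)=\mathrm E_x\psi(X^\eps_{\tau^\eps})$. We write $\|\psi\|$ for the supremum norm. Convergence that is uniform over $\|\psi\|\le1$ is the same as convergence of the exit distribution in total variation.

Attracting and repelling boundaries of degenerate diffusions go back to Hasminskii \cite{Has}. Problem (\ref{dir}) was studied by Freidlin and Koralov \cite{FK1}. They take $m=1$ and assume that the normal diffusion coefficient of $L$ is $\alpha(y)z^2+O(z^3)$ with $\alpha>0$, where $z$ is the distance to the boundary. Their main theorem states that, for each fixed $\psi$, the solution tends to a constant determined by a boundary layer problem. In \cite{FK2} they allow several components, none of them neutral, and introduce the spectral problem used below. Invariant manifolds of higher codimension are treated in \cite{FK3}. Koralov and Liu \cite{KL} recently found the relative exit probabilities when all the components are repelling. They assume that the linearization $K$ of $L$ at the boundary is elliptic in the variables $(y,\ln z)$. To our knowledge, no rate of convergence has been obtained in any of these settings.

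The ellipticity of $K$ is also used in the proof of Lemma 2.2(c) of \cite{FK1}, but it does not follow from $\alpha>0$. We give an example that satisfies all the hypotheses of Theorem 2.3 of \cite{FK1} (we refer to the arXiv text) and in which $u^\eps_\psi$ has no limit. We then determine what is true in general.

Theorem \ref{main} gives the asymptotics of $u^\eps_\psi$, uniformly over $\|\psi\|\le1$, for any combination of attracting, neutral and repelling components. It requires neither ellipticity of $K$ nor $\alpha>0$. The only possible obstruction to convergence is a resonance, described by a closed one-form on the boundary. Theorem \ref{res} shows that, for a connected attracting boundary, resonance always destroys convergence. Theorem \ref{rate} gives a power rate of convergence in total variation. It applies, in particular, whenever $K$ is elliptic.

Several ideas come from earlier work. The boundary layer operator is that of \cite{FK1}. Barriers made of principal eigenfunctions appear in \cite{BS,FK2,FK3}, and an excursion argument for exit probabilities in \cite{KL}. Formula (\ref{lamp}) is a time change of Lamperti type \cite{Lam,KRSY}, and the contour shift in Section \ref{srate} is the method of Kondrat'ev \cite{Kon}. Resonance is the analogue of the arithmetic case in Markov renewal theory \cite{Kes}. Periodicity in $\ln\eps$ is known, under the name of cycling, for the exit of a perturbed deterministic flow through a periodic orbit \cite{Day,BG}.

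Section \ref{sform} contains the definitions and the statements. The boundary layer problem is analyzed in Section \ref{slayer}. Theorem \ref{main} is proved in Section \ref{smain}, and Theorem \ref{rate} in Section \ref{srate}. The proof of Theorem \ref{res} and two examples are in Section \ref{sres}.

\section{The operators near the boundary. Statement of the results}\label{sform}

Fix a component $S=S_k$. We omit the index $k$ when only one component is involved. Near $S$ we use coordinates $(y,z)$, where $z$ is the distance to $S$ and $y$ is the nearest point of $S$. Put $\zeta=z/\eps$ and $\partial_s=z\partial_z=\zeta\partial_\zeta$. When $\eps=0$, negative powers of $\zeta$ are read as zero.

By (a), $v_iz=b_i(y)z+O(z^2)$. Let $\bar v_i$ and $L_y$ be the restrictions of $v_i$ and $L$ to $S$. Define the linearized fields $\hat v_i=\bar v_i+b_i\partial_s$ and the operator
\begin{equation}\label{K}
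K=\hat v_0+\frac12\sum_{i=1}^n\hat v_i^2=L_y+\sum_{i=1}^nb_i\bar v_i\partial_s+\alpha\partial_s^2+(\beta-\alpha)\partial_s .
\end{equation}
Here $\alpha=\frac12\sum_{i\ge1}b_i^2$ and $\beta=\alpha+b_0+\frac12\sum_{i\ge1}\bar v_ib_i$ are the same functions as in \cite{FK1}. Let $\rho(y)=\frac12\sum_{i\ge1}(\tilde v_iz)^2|_{z=0}>0$ and
\[
M=K+\rho\,\partial_\zeta^2 .
\]
The operator $M$ is elliptic at every point $(y,\zeta)\in S\times\R$. Let $M^\eps$ denote $L^\eps$ written in the variables $(y,\zeta)$, and put $M^0=M$. We use the notation $[f]=\sum_{j+l\le2}|\nabla_y^j\partial_s^lf|$.

\begin{lemma}\label{struct}
For small $z>0$ and $\eps\ge0$,
\begin{equation}\label{err}
|L^\eps f-Kf-\eps^2\rho\,\partial_z^2f|\le C(z+\eps^2/z)[f],\qquad |L^\eps f-Kf|\le C(z+\zeta^{-2})[f].
\end{equation}
On each cylinder $S\times[0,R]$ we have $M^\eps=\operatorname{div}(\mathbf a^\eps\nabla)+\mathbf b^\eps\cdot\nabla$, where $\mathbf a^\eps,\mathbf b^\eps$ are bounded in $C^1$, and $\mathbf a^\eps-\mathbf a^0$, $\mathbf b^\eps-\mathbf b^0$ are $O(\eps)$ in $C^1$ and in $C^0$, respectively.
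\end{lemma}

\proof In the coordinates $(y,z)$, the $y$-components of the fields are $C^2$. The function $v_iz$ is $C^3$ and vanishes at $z=0$. Hence $v_i-\hat v_i$ is $z$ times a combination of $\partial_y$ and $\partial_s$ with $C^1$ coefficients, and $|Lf-Kf|\le Cz[f]$. Also $|\tilde Lf-\rho\,\partial_z^2f|\le C[f]/z$. This gives (\ref{err}). In the variables $(y,\zeta)$, the fields $v_i$, $\eps\tilde v_i$ and $\eps^2\tilde v_0$ are bounded in $C^2$. They differ by $O(\eps)$ in $C^1$ from $\hat v_i$, $(\tilde v_iz)|_{z=0}\partial_\zeta$ and $0$, respectively. The last claim follows. \qed

\medskip
For $\lambda\in\mathbb C$, define an elliptic operator on $S$ by $\cL_\lambda f=z^{-\lambda}K(z^\lambda f)$. For real $\lambda$, let $\Lambda(\lambda)$ be its principal eigenvalue and $\varphi_\lambda>0$ a corresponding eigenfunction, with $\varphi_0=1$. We use the following standard facts (see \cite{FK2,Kato,KL}). The function $\Lambda$ is real-analytic and convex, $\Lambda(0)=0$, and $\Lambda'(0)=\int(\beta-\alpha)\,d\pi$, where $\pi$ is the invariant probability measure for $L_y$. The component $S$ is called attracting, neutral or repelling if $\Lambda'(0)$ is negative, zero or positive, respectively. Our last standing assumption is:

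(d) for each component, $\Lambda(\lambda)>0$ for some $\lambda<0$.

\noindent
This is automatic for an attracting component. It also follows from $\alpha>0$. Indeed, evaluating $\cL_\lambda\varphi_\lambda$ at a minimum point of $\varphi_\lambda$ gives $\Lambda(\lambda)\ge\min_S(\alpha\lambda(\lambda-1)+\beta\lambda)$.

Let $\gamma\le0$ be the smallest zero of $\Lambda$. Then $\Lambda>0$ on $(-\infty,\gamma)$, and $\gamma<0$ exactly when $S$ is repelling. If $S$ is not neutral, then $\Lambda<0$ immediately to the right of $\gamma$. If $S$ is neutral, then $\Lambda(\lambda)>0$ for all $\lambda\ne0$. In the neutral case we fix a solution $g$ of $L_yg=\alpha-\beta$, so that $K(\ln z+g)=0$.

We call $S$ \emph{flat} if there is a closed one-form $\omega$ on $S$ such that
\[
b_i=\omega(\bar v_i),\qquad i=0,\dots,n .
\]
By (a), such a form is unique. We call $S$ \emph{resonant} if it is flat and the integrals of $\omega$ over loops form the group $\ell\mathbb Z$ for some $\ell>0$. In the resonant case put $\T=\R/\ell\mathbb Z$, choose $\theta:S\to\T$ with $d\theta=\omega$, and define the \emph{phase}
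\[
\Theta=\ln z-\theta(y)\in\T .
\]
Then $\hat v_i\Theta=0$ for all $i$. In the non-resonant case we let $\T$ be a single point, so that functions on $\T$ are constants. This allows both cases to be treated together.

If $S$ is flat, the fields $\hat v_i$ lie in a hyperplane at every point. Thus $S$ is not flat if $K$ is elliptic at even one point.

\begin{lemma}\label{first}
If $V\in C^1(S\times(0,\infty))$ and $\hat v_iV=0$ for $i=0,\dots,n$, then $V=F(\Theta)$ for some function $F$ on $\T$.
\end{lemma}

\proof By (a), there are $C^2$ one-forms $a_1,\dots,a_n$ such that $\xi=\sum a_i(\xi)\bar v_i$ for every tangent vector $\xi$. Put $\omega=\sum_{i\ge1}b_ia_i$. Then $\sum a_i(\xi)\hat v_i=\xi+\omega(\xi)\partial_s$. So, in the variables $(y,s)$ with $s=\ln z$, the quantity $V(y(t),s+\int_0^t\omega(\dot y))$ is constant along every path $y(t)$.

Suppose that $V$ is not constant, and fix $y_0\in S$. Then $V(y_0,\cdot)$ is not constant, and the integral of $\omega$ over any loop through $y_0$ is a period of this function. Such periods form a discrete group. Hence these integrals are homotopy invariant, $\omega$ is closed, and the integrals form a group $\ell\mathbb Z$ with $\ell\ge0$. Moreover, $V=F(s-\theta(y))$, where $d\theta=\omega$ and $F$ is a non-constant function on $\R/\ell\mathbb Z$.

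Now $0=\hat v_iV=F'(s-\theta)(b_i-\omega(\bar v_i))$ for all $s$, so $S$ is flat. If $\ell=0$, then $\theta$ is real-valued and $\cL_\lambda e^{-\lambda\theta}=0$. This gives $\Lambda\equiv0$, contrary to (d). Thus $S$ is resonant. \qed

\medskip
Let $(Y_t,Z_t)$ be the diffusion generated by $M$, and let $\tau=\inf\{t:Z_t=0\}$. For $\psi\in C(S)$ and $\zeta\ge0$, put
\[
U^\psi(y,\zeta)=\mathrm E_{(y,\zeta)}\big(\psi(Y_\tau);\ \tau<\infty\big).
\]
The next lemma is proved in Section \ref{slayer}.

\begin{lemma}\label{profile}
There is a positive linear map $\psi\mapsto F^\psi$, with $\|F^\psi\|_{C^3(\T)}\le C\|\psi\|$, such that
\[
\lim_{\zeta\to\infty}\Big(\frac{U^\psi(y,\zeta)}{\varphi_\gamma(y)\zeta^\gamma}-F^\psi(\ln\zeta-\theta(y))\Big)=0
\]
uniformly over $y\in S$ and $\|\psi\|\le1$. The function $F^1$ is strictly positive, and $F^1\equiv1$ if $\gamma=0$.
\end{lemma}

For non-resonant $S$, the formula $\int\psi\,d\nu=F^\psi/F^1$ defines a probability measure $\nu$ on $S$. The number $\int\psi\,d\nu$ is the constant $\overline u$ of \cite{FK1}.

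Let $p_k(\eps)$ be equal to $1$, $1/|\ln\eps|$ or $\eps^{-\gamma_k}$ if $S_k$ is attracting, neutral or repelling, respectively. Let $J$ be the set of those $k$ for which $p_k(\eps)$ is the largest for small $\eps$. We can now state the main result.

\begin{theorem}\label{main}
Assume (a)--(d). There are finite nonzero measures $\mu_k^x$ on $\T_k$, $k\in J$, $x\in D$, independent of $\tilde L$, such that
\begin{equation}\label{asym}
u^\eps_\psi(x)=\frac{\sum_{k\in J}\int F_k^\psi(\vartheta-\ln\eps)\,\mu^x_k(d\vartheta)}{\sum_{k\in J}\int F_k^1(\vartheta-\ln\eps)\,\mu^x_k(d\vartheta)}+o(1),\qquad\eps\downarrow0,
\end{equation}
uniformly over $\|\psi\|\le1$ and over $x$ in compact subsets of $D$. If no component is attracting, the measures do not depend on $x$.

In particular, if no $S_k$ with $k\in J$ is resonant, then the exit distribution converges in total variation to the convex combination of the measures $\nu_k$, $k\in J$, with weights proportional to $F^1_k\mu_k^x(\T_k)$.
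\end{theorem}

For a connected resonant boundary, the main term in (\ref{asym}) is periodic in $\ln\eps$. The next theorem says when it is constant.

\begin{theorem}\label{res}
Assume, in addition, that the boundary and the fields are $C^\infty$-smooth, and that $\partial D=S$ is connected and resonant. For $x\in D$, the limit $\lim_{\eps\downarrow0}u^\eps_\psi(x)$ exists for all $\psi$ if and only if $\mu^x$ is a multiple of the Lebesgue measure on $\T$. If $S$ is attracting, this fails for every $x$ sufficiently close to $S$.
\end{theorem}

Thus, for smooth data and a connected attracting boundary, the solution converges for all $x$ and $\psi$ \emph{if and only if} the boundary is not resonant.

Finally, let $\kappa_*$ be the supremum of the numbers $\kappa>0$ with the following property: $\cL_\lambda:H^2(S)\to L^2(S)$ is invertible for all $\lambda\ne\gamma$ in the strip $\gamma-\kappa\le\operatorname{Re}\lambda\le\gamma$, and $\|\cL_\lambda^{-1}\|_{L^2\to L^2}$ is bounded on the part of the strip where $|\operatorname{Im}\lambda|\ge1$.

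\begin{theorem}\label{rate}
Assume (a)--(d), and let $S$ be a component that is not flat. Then $\kappa_*>0$. For each $\kappa<\min(1,\kappa_*)$ and each compact $Q\subset D$,
\[
\Big|\mathrm E_x\big(\psi(X^\eps_{\tau^\eps})\,\big|\,X^\eps_{\tau^\eps}\in S\big)-\int\psi\,d\nu\Big|\le C\eps^\kappa\|\psi\|,\qquad x\in Q,\ \psi\in C(S),\ 0<\eps\le1.
\]
In particular, if $\partial D=S$, then $|u^\eps_\psi-\overline u|\le C\eps^\kappa\|\psi\|$ on $Q$.
\end{theorem}

\section{The boundary layer problem}\label{slayer}

In this section $s=\ln\zeta$, $\Theta=s-\theta(y)$ and $\Phi_\lambda=\varphi_\lambda(y)\zeta^\lambda$. Let $U^\psi_R$ solve $MU=0$ in $\{0<\zeta<R\}$, with boundary values $\psi$ at $\zeta=0$ and $0$ at $\zeta=R$. Then $U^1_R\uparrow U^1>0$ as $R\to\infty$, and $|U^\psi-U_R^\psi|\le\|\psi\|(U^1-U^1_R)$. Hence $MU^\psi=0$, and $U^\psi$ takes the boundary values $\psi$ continuously.

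\begin{lemma}\label{comp}
There are $R_0\ge1$ and $c,C>0$ with the following properties.

(i) $c\zeta^\gamma\le U^1\le C\zeta^\gamma$ for $\zeta\ge R_0$.

(ii) A solution of $MU=0$ in $\{\zeta>0\}$ that vanishes at $\zeta=0$ and is $O(\zeta^\gamma)$ at infinity is zero. In particular, $U^1\equiv1$ if $\gamma=0$.

(iii) Let $R\ge R_0$, $MU=0$ in $\{\zeta>R\}$, $U=O(\zeta^\gamma)$ and $F\in C^2(\T)$. If $|U/\Phi_\gamma-F(\Theta)|\le\eta$ for $\zeta=R$, then
\[
|U/\Phi_\gamma-F(\Theta)|\le4\eta+C\|F\|_{C^2}/R\qquad\text{for }\zeta\ge R.
\]
\end{lemma}

\proof We have $M\Phi_\lambda=(\Lambda(\lambda)+O(\zeta^{-2}))\Phi_\lambda$ and $\Lambda(\gamma-1)>0$. So, for $\zeta\ge R_0$ with $R_0$ large, the functions $\Xi^\pm=\Phi_\gamma\mp\Phi_{\gamma-1}$ lie between $\Phi_\gamma/2$ and $2\Phi_\gamma$ and satisfy $\pm M\Xi^\pm\le-c\zeta^{\gamma-1}$.

In the same region there is a positive supersolution whose ratio to $\zeta^\gamma$ tends to infinity. It is $\ln\zeta+g$ in the neutral case, and $\Phi_{\gamma+\sigma}$ with a small $\sigma>0$ otherwise. Subtracting a small multiple of it, we obtain the maximum principle for $R\ge R_0$:
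\begin{equation}\label{PL}
Mv\ge0\text{ and }v\le C\zeta^\gamma\text{ for }\zeta>R,\quad v\le0\text{ for }\zeta=R\quad\Longrightarrow\quad v\le0 .
\end{equation}

The upper bound in (i) follows by comparing $U^1_R$ with $C\Xi^+$. The lower bound follows from (\ref{PL}) applied to $c\,\Xi^--U^1$.

In (ii), $|U|$ attains its supremum. This is clear if $\gamma<0$ and follows from (\ref{PL}) if $\gamma=0$. The strong maximum principle then gives $U=0$.

For (iii), note that $K(F(\Theta)\Phi_\gamma)=0$. Therefore $|M(F(\Theta)\Phi_\gamma)|\le C\|F\|_{C^2}R^{-1}\zeta^{\gamma-1}$ for $\zeta\ge R$. Apply (\ref{PL}) to $\pm(U-F(\Theta)\Phi_\gamma)-(2\eta+C'\|F\|_{C^2}/R)\,\Xi^+$ with $C'$ large. \qed

\medskip
Since $K$ may be degenerate, the usual interior estimates for $M$ are not uniform as $\zeta\to\infty$. The next two lemmas replace them.

\begin{lemma}\label{boot}
Let $MU=0$ for $\zeta>0$, and let $a\in\R$, $s_0\ge0$. If $\|\partial_s^jU(\cdot,s)\|_{L^2(S)}\le C_je^{as}$ for all $j\ge0$ and $s\ge s_0$, then the same bounds hold in $C^{2,1/2}(S)$. The new constants depend only on the $C_j$ and on $M$.
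\end{lemma}

\proof The coefficients of $M$ are smooth in $s$, so each $U_j=\partial_s^jU$ is locally $C^{2,1/2}$. By (\ref{K}), for fixed $s$,
\[
L_yU_j=-\sum_{i\ge1}b_i\bar v_iU_{j+1}+\sum_{l\le j+2}c_{jl}U_l,
\]
where the functions $c_{jl}(\cdot,s)$ are bounded in $C^1(S)$ for $s\ge0$. We use the elliptic estimate $\|f\|_{W^{1,p}}\le C(\|L_yf\|_{W^{-1,p}}+\|f\|_{L^p})$ on $S$. It turns $L^p$ bounds for all the $U_j$ into $W^{1,p}$ bounds for all the $U_j$. By the Sobolev inequality, any $p<\infty$ is reached in finitely many steps. The $W^{2,p}$ estimate and then the Schauder estimate complete the proof. \qed

\begin{lemma}\label{der}
For $j\ge0$ and $s\ge0$, we have $\|\partial_s^jU^\psi(\cdot,s)\|_{C^{2,1/2}(S)}\le C_j\|\psi\|e^{\gamma s}$.
\end{lemma}

\proof Let $W^0,\dots,W^n$ be independent Wiener processes. The process generated by $M$ can be realized as
\begin{gather*}
dY_t=\bar v_0\,dt+\sum_{i\ge1}\bar v_i\circ dW^i_t,\qquad d\Sigma_t=b_0(Y_t)\,dt+\sum_{i\ge1}b_i(Y_t)\circ dW^i_t,\quad\Sigma_0=0,\\
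Z_t=e^{\Sigma_t}\Big(\zeta+\int_0^te^{-\Sigma_r}\sqrt{2\rho(Y_r)}\,dW^0_r\Big).
\end{gather*}
Given $W^1,\dots,W^n$, the last integral is a Brownian motion run with the clock $I_t=\int_0^t2\rho(Y_r)e^{-2\Sigma_r}dr$. The time at which a Brownian motion hits $-\zeta$ has density $k_\zeta(r)=\zeta(2\pi r^3)^{-1/2}e^{-\zeta^2/(2r)}$. Therefore
\begin{equation}\label{lamp}
U^\psi(y,\zeta)=\mathrm E_y\int_0^\infty\psi(Y_t)\,k_\zeta(I_t)\,dI_t .
\end{equation}
The function $(\zeta\partial_\zeta)^jk_\zeta(r)$ is $k_\zeta(r)$ times a polynomial in $\zeta^2/r$, so its modulus is at most $C_jk_{\zeta/2}(r)$. Hence $|\partial_s^jU^\psi(y,\zeta)|\le C_j\|\psi\|U^1(y,\zeta/2)$. Now apply Lemmas \ref{comp}(i) and \ref{boot}. \qed

\medskip\noindent
{\it Proof of Lemma \ref{profile}.} Let $\|\psi\|\le1$ and $V=U^\psi/\Phi_\gamma$. Define
\begin{equation}\label{A}
\cA f=\Phi_\gamma^{-1}K(\Phi_\gamma f)=Kf+\sum_{i\ge1}h_i\hat v_if,\qquad h_i=\bar v_i\ln\varphi_\gamma+\gamma b_i .
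\end{equation}
Let $\pi_\gamma$ be the invariant probability measure for $L_y+\sum h_i\bar v_i$. It has a positive $C^1$ density.

By Lemma \ref{der}, $V$ and its $s$-derivatives are bounded in $C^{2,1/2}(S)$ for $s\ge0$, and $\cA V=-\rho\,\Phi_\gamma^{-1}\partial_\zeta^2U^\psi=O(e^{-2s})$. Integrate the identity
\[
\cA(V^2)=2V\cA V+\sum_{i\ge1}(\hat v_iV)^2
\]
over $S\times[0,T]$ with respect to $d\pi_\gamma\,ds$. By (\ref{K}) and the invariance of $\pi_\gamma$, the left-hand side contributes only bounded terms at $s=0$ and $s=T$. Thus, uniformly over $\|\psi\|\le1$,
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_S\sum_{i\ge1}(\hat v_iV)^2\,d\pi_\gamma\,ds\le C .
\end{equation}

Take any sequences $\|\psi_j\|\le1$ and $t_j\to\infty$, and let $V_j=U^{\psi_j}/\Phi_\gamma$. Split $[t_j/2,t_j]$ into about $\sqrt{t_j}$ equal intervals, and pick the one on which the integral in (\ref{energy}), taken for $V_j$, is smallest. Let $s_j$ be its midpoint, rounded to a multiple of $\ell$ in the resonant case.

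Along a subsequence, $V_j(y,s_j+s)$ converges in $C^2_{\rm loc}(S\times\R)$ to a function $V_\infty$. By the choice of $s_j$, we have $\hat v_iV_\infty=0$ for $i\ge1$. Also $\cA V_\infty=0$, and therefore $\hat v_0V_\infty=0$. By Lemma \ref{first}, $V_\infty=F(\Theta)$, and $\|F\|_{C^3}\le C$ by Lemma \ref{der}. Lemma \ref{comp}(iii), with $R=e^{s_j}$, now gives
\begin{equation}\label{sub}
\sup_{y\in S,\ s\ge s_j}|V_j-F(\Theta)|\to0 .
\end{equation}

Taking $\psi_j\equiv\psi$, we obtain the existence of $F^\psi$. It is unique, and thus depends linearly and positively on $\psi$. For general $\psi_j$, (\ref{sub}) implies $\|F^{\psi_j}-F\|\to0$. So $\sup_{s\ge t_j}|V_j-F^{\psi_j}(\Theta)|\to0$ along the subsequence. Since the sequences were arbitrary, the convergence is uniform in $\psi$. The claims about $F^1$ follow from Lemma \ref{comp}(i) and (ii). \qed

\section{Proof of Theorem \ref{main}}\label{smain}

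We first transfer the information from the layer $z\sim\eps$ to the region $z\sim1$, near one component $S$. From now on $\Phi_\lambda=\varphi_\lambda(y)z^\lambda$ and $\Theta=\ln z-\theta(y)$. Put
\[
\Phi=-\ln z-g(y)\ \text{ if $S$ is neutral},\qquad\Phi=\Phi_\gamma\ \text{ otherwise}.
\]
Then $K(F(\Theta)\Phi)=0$ for $F\in C^2(\T)$, and $[\Phi]\le C\Phi$ for small $z$. Moreover, for fixed $\zeta$,
\begin{equation}\label{match}
p(\eps)\Phi(y,\eps\zeta)\to\varphi_\gamma(y)\zeta^\gamma\quad\text{as }\eps\downarrow0 .
\end{equation}

\begin{lemma}\label{bar}
Let $\sigma>0$ be sufficiently small. If $\delta$ is small enough and $R_0$ is large enough, then for all small $\eps\ge0$ there are functions $B$ and $\Psi$ on $N^\eps=\{z>0,\ R_0\eps\le z\le\delta\}$ such that
\[
L^\eps B\le-(z^{4\sigma}+\zeta^{-4\sigma})\Phi,\qquad|B|\le C(z^\sigma+\zeta^{-\sigma})\Phi,
\]
and $L^\eps\Psi\le0$, $0<\Psi\le C\Phi/|\ln z|$. The function $\Psi$ does not depend on $\eps$. The function $\Phi^+=\Phi+B$ lies between $\Phi/2$ and $2\Phi$, and $L^\eps\Phi^+\le-\frac12z^{4\sigma}\Phi$.
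\end{lemma}

\proof By (\ref{err}), $L^\eps\Phi_\lambda=(\Lambda(\lambda)+O(z+\zeta^{-2}))\Phi_\lambda$. If $S$ is not neutral, then $\Lambda(\gamma+2\sigma)<0<\Lambda(\gamma-2\sigma)$, and we take
\[
B=C_0(\Phi_{\gamma+2\sigma}-\eps^{2\sigma}\Phi_{\gamma-2\sigma}),\qquad\Psi=\Phi_{\gamma+2\sigma},
\]
with $C_0$ large. If $S$ is neutral, then $\Lambda(\pm2\sigma)>0$, and we take
\[
B=-C_0(\Phi_{2\sigma}+|\ln\eps|\,\eps^{2\sigma}\Phi_{-2\sigma}),\qquad\Psi=1 .
\]
In this case we use the inequalities $z^{2\sigma}|\ln z|\le C$ and $|\ln z|\le|\ln\eps|\le C\zeta^\sigma|\ln z|$ on $N^\eps$. For $\eps=0$, the terms containing $\eps$ are omitted. The claims about $\Phi^+$ follow from $|L^\eps\Phi|\le C(z+\zeta^{-2})\Phi$ and $4\sigma<1$, after decreasing $\delta$ and increasing $R_0$. \qed

\medskip
The choice of $\delta$ depends only on $L$ and $\sigma$. We take the same $\delta$ for all the components, and call $\{0<z<\delta\}$ the collar of $S$. Comparison with small multiples of $\Phi^+$, for $\eps=0$, shows that
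\begin{equation}\label{uniq}
Lv=0\text{ in the collar},\quad v\le0\text{ for }z=\delta,\quad\limsup_{z\to0}v/\Phi\le0\quad\Longrightarrow\quad v\le0 .
\end{equation}

\begin{lemma}\label{neck}
Let $\eps\ge0$, $r>0$, $R_0\eps\le r<\delta$, and $L^\eps v=0$ in $\{r<z<\delta\}$. Suppose that $\|F\|_{C^2(\T)}\le A$, that $|v|\le A$ for $z=\delta$, and that $|v/\Phi-F(\Theta)|\le\eta$ for $z=r$. Then
\[
|v/\Phi-F(\Theta)|\le4\eta+CA\big((\eps/r)^\sigma+1/|\ln z|\big),\qquad r\le z\le\delta .
\]
\end{lemma}

\proof By (\ref{err}), the function $e=v-F(\Theta)\Phi$ satisfies $|L^\eps e|\le C_1A(z^{4\sigma}+\zeta^{-4\sigma})\Phi$. For large $C_2$ and $C_3$, the function
\[
C_1AB+\big(2\eta+C_2A(r^\sigma+(\eps/r)^\sigma)\big)\Phi^++C_3A\Psi
\]
dominates $|e|$ for $z=r$ and for $z=\delta$. By the maximum principle, it dominates $|e|$ in between. It remains to use $r^\sigma\le z^\sigma\le C/|\ln z|$. \qed

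\medskip
For $F\in C^2(\T)$, solve $Lv=0$ in $\{r<z<\delta\}$ with the data $F(\Theta)\Phi$ at $z=r$ and $0$ at $z=\delta$, and let $r\downarrow0$. By Lemma \ref{neck} and the Schauder estimates, we obtain a function $H=H[F]$ in the collar such that
\[
LH=0,\qquad H|_{z=\delta}=0,\qquad H/\Phi-F(\Theta)\to0\ \text{ as }z\to0 .
\]
By (\ref{uniq}), it is unique and depends linearly and positively on $F$. So the map $F\mapsto H[F]$ extends continuously to $C(\T)$. By the strong maximum principle, $H[1]>0$ in the collar.

\begin{lemma}\label{cyl}
Let $R>0$ and $0<\kappa<1$. Suppose that $M^\eps v^\eps=0$ and $Mv^0=0$ in $S\times(0,R)$, and that $v^\eps$, $v^0$ have the same continuous boundary values $f$. Then $|v^\eps-v^0|\le C\eps^\kappa\|f\|$ on each compact subset of $S\times(0,R)$.
\end{lemma}

\proof By approximation, we may assume that $f\in C^3$. For a function $f_0$ with $|f_0|\le1$, consider the adjoint problem
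\[
\operatorname{div}(\mathbf a^\eps\nabla\phi^\eps-\mathbf b^\eps\phi^\eps)=f_0,\qquad\phi^\eps=0\text{ on the boundary}.
\]
For $\eps=0$ it is uniquely solvable by the Fredholm alternative. By the global $C^{1,1-\kappa}$ estimate \cite[Section 8.11]{GT}, its solution operator is bounded from $L^\infty+\operatorname{div}C^{0,1-\kappa}$ to $C^{1,1-\kappa}$. By Lemma \ref{struct} and interpolation, $\mathbf a^\eps-\mathbf a^0$ and $\mathbf b^\eps-\mathbf b^0$ are $O(\eps^\kappa)$ in $C^{0,1-\kappa}$. Hence $\|\phi^\eps-\phi^0\|_{C^1}\le C\eps^\kappa$.

By Green's formula, $\int v^\eps f_0$ equals the boundary integral of $f\langle\mathbf a^\eps\nabla\phi^\eps,\mathbf n\rangle$, where $\mathbf n$ is the outer normal. Therefore $\|v^\eps-v^0\|_{L^1}\le C\eps^\kappa\|f\|$. On compact subsets, $M^\eps(v^\eps-v^0)=(M-M^\eps)v^0=O(\eps\|f\|)$. The local maximum principle \cite[Theorem 9.20]{GT} turns the $L^1$ bound into the stated one. \qed

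\medskip
Let $w^\eps_\psi$ solve $L^\eps w=0$ in the collar, with $w=\psi$ on $S$ and $w=0$ at $z=\delta$. Let $w^\eps_{\psi,R}$ be defined in the same way, with $R\eps$ in place of $\delta$.

\begin{lemma}\label{collar}
As $\eps\downarrow0$, we have $w^\eps_\psi/p(\eps)-H[F^\psi(\cdot-\ln\eps)]\to0$, uniformly over $\|\psi\|\le1$ and on compact subsets of $\{0<z\le\delta\}$.
\end{lemma}

\proof By (\ref{match}) and comparison with $\Phi^+$, we have $|w^\eps_\psi|\le w_1^\eps\le Cp(\eps)\Phi$ on $N^\eps$. Let $R_0\le R<R'$. By the maximum principle, for $\zeta\le R'$,
\[
|w^\eps_\psi-w^\eps_{\psi,R'}|\le(1-w^\eps_{1,R'})\max_{\zeta=R'}w_1^\eps ,
\]
and the analogous inequality holds for $U^\psi-U^\psi_{R'}$. By Lemma \ref{cyl},
\[
\limsup_{\eps\downarrow0}\ \sup_{\|\psi\|\le1}\ \max_{\zeta=R}|w^\eps_\psi-U^\psi|\le C(R')^\gamma\max_{\zeta=R}(1-U^1_{R'}).
\]
The right-hand side tends to zero as $R'\to\infty$. This is clear if $\gamma<0$, and follows from $U^1_{R'}\uparrow1$ if $\gamma=0$.

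Combining this with Lemma \ref{profile} and (\ref{match}), we see that Lemma \ref{neck} applies for small $\eps$ to
\[
v=w^\eps_\psi/p(\eps),\qquad F=F^\psi(\cdot-\ln\eps),\qquad r=R\eps,
\]
with $A$ fixed and with $\eta=\eta(R)$, where $\eta(R)\to0$ as $R\to\infty$.

Take any $\eps_j\downarrow0$ and $\|\psi_j\|\le1$. Along a subsequence, $F^{\psi_j}(\cdot-\ln\eps_j)$ converges in $C^2$ to some $F$, and $w^{\eps_j}_{\psi_j}/p(\eps_j)$ converges locally uniformly in $\{0<z\le\delta\}$ to a solution $H$ of $LH=0$. Letting $j\to\infty$ and then $R\to\infty$ in Lemma \ref{neck}, we get $|H/\Phi-F(\Theta)|\le C/|\ln z|$. Hence $H=H[F]$. \qed

\medskip\noindent
{\it Proof of Theorem \ref{main}.} Let $D_r=\{x\in D:\operatorname{dist}(x,\partial D)>r\}$, which is connected for small $r$. Put $\Gamma=\partial D_{\delta/2}$, and let $\Gamma_k$ be its part near $S_k$. We regard $w^\eps_\psi$ as a function on the union of the collars.

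Define a Markov operator $P^\eps$ on $C(\Gamma)$ as follows. Given $f$, solve the equation $L^\eps v=0$ in $D_{\delta/2}$ with the data $f$. Then solve it in the collars, with the data $v$ at $z=\delta$ and $0$ on $\partial D$. The restriction of the result to $\Gamma$ is, by definition, $(1-w_1^\eps)P^\eps f$. Then
\begin{equation}\label{ren}
u^\eps_\psi=w^\eps_\psi+(1-w^\eps_1)P^\eps u^\eps_\psi\quad\text{on }\Gamma .
\end{equation}

Take any $\eps_j\downarrow0$ and $\|\psi_j\|\le1$. Pass to a subsequence along which $u^{\eps_j}_{\psi_j}\to u$ locally uniformly in $D$ and, for all $k$,
\[
F_k^{\psi_j}(\cdot-\ln\eps_j)\to F_k,\qquad F^1_k(\cdot-\ln\eps_j)\to G_k>0\qquad\text{in }C^2(\T_k).
\]
Then $u$ is bounded and $Lu=0$. It suffices to construct measures $\mu_k^x$, independent of the sequences, such that
\begin{equation}\label{goal}
u(x)=\sum_{k\in J}\int F_k\,d\mu_k^x\Big/\sum_{k\in J}\int G_k\,d\mu_k^x .
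\end{equation}

Near a component that is not attracting, $\Phi\to\infty$ as $z\to0$. By (\ref{uniq}), a bounded solution of $Lu=0$ is bounded in such a collar by its extreme values at $z=\delta$. Together with the strong maximum principle, this has two consequences. If no component is attracting, every bounded solution in $D$ is constant. Otherwise, a bounded solution that tends to zero at all the attracting components is zero.

\smallskip
\emph{Case 1: some component is attracting.} Then $J$ labels the attracting components, and $\Phi=1$, $G_k=1$ for each of them. Given any $f_k\in C^2(\T_k)$, $k\in J$, solve $Lv=0$ in $D_r$ with the data $f_k(\Theta_k)$ near $S_k$, $k\in J$, and zero near the other components. Let $r\downarrow0$. By Lemma \ref{neck}, we obtain a bounded solution $u[f]$ such that $u[f]-f_k(\Theta_k)\to0$ at $S_k$ for each $k\in J$.

This solution is unique, it depends linearly and positively on $f$, and $u[1]=1$. Hence
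\begin{equation}\label{mu}
u[f](x)=\sum_{k\in J}\int f_k\,d\mu_k^x
\end{equation}
for some measures $\mu_k^x$ whose total masses add up to one. Each of them is nonzero by the strong maximum principle.

In the collar of $S_k$, $k\in J$, we have $|u^\eps_\psi-w^\eps_\psi|\le1-w^\eps_1$. By Lemma \ref{collar}, $|u-H_k[F_k]|\le1-H_k[1]$. So $u-F_k(\Theta_k)\to0$ at $S_k$. Thus $u=u[F]$, which is (\ref{goal}).

\smallskip
\emph{Case 2: no component is attracting.} Then $u$ is a constant, and $w_1^\eps\to0$ on $\Gamma$. For each $f\in C(\Gamma)$, the functions $P^\eps f$ converge uniformly to a limit $P^0f$. Indeed, by the Schauder estimates and (\ref{uniq}), every limit point is given by the same two-step construction, with $L$ in place of $L^\eps$ and with the unique bounded solution in the collars.

By (\ref{uniq}) and the Harnack inequality in $D_{\delta/2}$, we have $P^0f\ge c\int f\,d\varrho$ for $f\ge0$. Here $\varrho$ is the $L$-harmonic measure of $D_{\delta/2}$ seen from a fixed point. Thus $P^0$ satisfies the Doeblin condition and has a unique invariant probability measure $\mathfrak m$. Moreover, $\mathfrak m(\Gamma_k)\ge c\varrho(\Gamma_k)>0$ for every $k$.

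Let $\mathfrak m^\eps$ be an invariant probability measure for $P^\eps$. Every weak limit point of $\mathfrak m^\eps$ is invariant for $P^0$, so $\mathfrak m^\eps\to\mathfrak m$ weakly. Integrating (\ref{ren}) gives
\[
\int w^\eps_\psi\,d\mathfrak m^\eps=\int w_1^\eps\,P^\eps u^\eps_\psi\,d\mathfrak m^\eps .
\]
Divide by $\max_kp_k(\eps)$ and pass to the limit along the subsequence. By Lemma \ref{collar}, the components with $k\notin J$ disappear, and
\[
\sum_{k\in J}\int_{\Gamma_k}H_k[F_k]\,d\mathfrak m=u\sum_{k\in J}\int_{\Gamma_k}H_k[G_k]\,d\mathfrak m .
\]
This is (\ref{goal}), with the nonzero measures $\mu_k$ defined by $\int f\,d\mu_k=\int_{\Gamma_k}H_k[f]\,d\mathfrak m$. \qed

\section{The rate of convergence}\label{srate}

In this section $S$ is not flat. In particular, it is not resonant.

\begin{lemma}\label{gap}
There is $t_0\in(0,1)$ such that $\cL_\lambda$ is invertible for $|\operatorname{Re}\lambda-\gamma|\le t_0$, $\lambda\ne\gamma$. In this strip, $\cL_\lambda^{-1}$ is bounded on $L^2$ uniformly outside any neighborhood of $\gamma$. In particular, $\kappa_*>0$. The function $\lambda\mapsto\cL_\lambda^{-1}$ is meromorphic in $\mathbb C$.
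\end{lemma}

\proof In this proof, norms and scalar products are those of $L^2(\pi_\gamma)$. For real $q$, put $T_i=\bar v_i+\ii qb_i$ and, with $h_i$ as in (\ref{A}),
\[
\cA_q=\varphi_\gamma^{-1}\cL_{\gamma+\ii q}\,\varphi_\gamma=T_0+\sum_{i\ge1}\big(\tfrac12T_i^2+h_iT_i\big).
\]
We have $\cA_0|f|^2=2\operatorname{Re}(\bar f\cA_qf)+\sum_{i\ge1}|T_if|^2$. Integrating with respect to $\pi_\gamma$, we get
\begin{equation}\label{form}
\sum_{i\ge1}\|T_if\|^2\le2\|f\|\,\|\cA_qf\| .
\end{equation}
We claim that, for each $q_0>0$,
\begin{equation}\label{coer}
\|f\|\le C\|\cA_qf\|,\qquad|q|\ge q_0,\ f\in H^2(S).
\end{equation}
If not, there are $|q_j|\ge q_0$ and $f_j$ with $\|f_j\|=1$ and $\|\cA_{q_j}f_j\|\to0$.

Suppose first that $q_j\to q$ along a subsequence. Elliptic estimates give $f\ne0$ with $\cA_qf=0$. By (\ref{form}), $T_if=0$ for $i\ge1$, and then $T_0f=0$. So the non-constant function $f(y)z^{\ii q}$ is annihilated by all the $\hat v_i$. This contradicts Lemma \ref{first}.

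Now suppose that $|q_j|\to\infty$. Since $|\bar v_i|f||\le|T_if|$, inequality (\ref{form}) and the Poincar\'e inequality give $|f_j|\to1$ in $L^2$. Call a $q$-dependent operator $T$ negligible if $\langle Tf_j,\phi f_j\rangle\to0$, with $q=q_j$, for every $\phi\in C^1(S)$. Combinations of negligible operators with $C^1$ coefficients are negligible.

By (\ref{form}), $T_i$ is negligible for $i\ge1$. So is $T_iT_l$ for $i,l\ge1$, as one integration by parts shows. Since $\cA_q$ is negligible, $T_0$ is negligible too. On the other hand, multiplication by $\ii qe$, where $e\in C(S)$, is negligible only if $e=0$, because $|f_j|\to1$. Let $a_l$ and $\omega$ be the forms from the proof of Lemma \ref{first}. The identities
\[
T_i-\sum_la_l(\bar v_i)T_l=\ii q\big(b_i-\omega(\bar v_i)\big),\qquad i=0,\dots,n,
\]
show that $b_i=\omega(\bar v_i)$. Given this, for $i,l\ge1$ we have
\[
[T_i,T_l]-\sum_ra_r([\bar v_i,\bar v_l])T_r=\ii q\,d\omega(\bar v_i,\bar v_l),
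\]
so $d\omega=0$. Thus $S$ is flat, a contradiction. This proves (\ref{coer}).

The operators $\cL_\lambda$ are Fredholm of index zero, so they are invertible for $\lambda=\gamma+\ii q$, $q\ne0$. By the analytic Fredholm theorem, $\cL_\lambda^{-1}$ is meromorphic. Choose $q_0$ so that $\gamma$ is its only pole among the points $\gamma+t+\ii q$ with $|t|,|q|\le q_0$. For real $|t|\le1$,
\[
\varphi_\gamma^{-1}\cL_{\gamma+t+\ii q}\,\varphi_\gamma-\cA_q=t\Big(\sum_{i\ge1}b_iT_i+e_t\Big),
\]
where $e_t$ is a bounded function that does not depend on $q$. By (\ref{form}) and (\ref{coer}), this operator applied to $f$ has norm at most $C|t|\,\|\cA_qf\|$ for $|q|\ge q_0$. The lemma follows if $t_0$ is small enough. \qed

\begin{lemma}\label{decay}
Let $0<\kappa<\min(1,\kappa_*)$, $\|\psi\|\le1$ and $F^\psi=0$. Then $[U^\psi]\le C\zeta^{\gamma-\kappa}$ for $\zeta\ge e$, where $C$ does not depend on $\psi$.
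\end{lemma}

\proof Let $s=\ln\zeta$, and let $\chi(s)$ be a smooth function equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Put $V=\chi U^\psi$ and $f=KV$. Since $KU^\psi=-\rho\,\partial_\zeta^2U^\psi$, Lemma \ref{der} gives $|\partial_s^jf|\le C_je^{(\gamma-2)s}$.

Consider the Laplace transforms in $s$, with values in $L^2(S)$. The transform $\tilde f(\lambda)$ is analytic for $\operatorname{Re}\lambda>\gamma-2$. In the strip $|\operatorname{Re}\lambda-\gamma|\le1$, it decays faster than any power of $|\operatorname{Im}\lambda|$, uniformly in $\psi$. For $\operatorname{Re}\lambda>\gamma$ we have $\cL_\lambda\tilde V(\lambda)=\tilde f(\lambda)$.

Thus $\tilde V=\cL_\lambda^{-1}\tilde f$ continues meromorphically to the strip $\gamma-\kappa\le\operatorname{Re}\lambda\le\gamma+t_0$, where its only possible pole is $\gamma$. Since $F^\psi=0$, we have $V=o(e^{\gamma s})$. Hence $(\lambda-\gamma)\tilde V(\lambda)\to0$ as $\lambda\downarrow\gamma$, and there is no pole. We may therefore move the contour in the inversion formula from $\operatorname{Re}\lambda=\gamma+t_0$ to $\operatorname{Re}\lambda=\gamma-\kappa$:
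\[
\partial_s^jV(\cdot,s)=\frac1{2\pi\ii}\int_{\operatorname{Re}\lambda=\gamma-\kappa}\lambda^je^{\lambda s}\cL_\lambda^{-1}\tilde f(\lambda)\,d\lambda .
\]
So $\|\partial_s^jV(\cdot,s)\|_{L^2}\le C_je^{(\gamma-\kappa)s}$, and Lemma \ref{boot} completes the proof. \qed

\medskip\noindent
{\it Proof of Theorem \ref{rate}.} We may assume that $\kappa>0$ and that $\eps$ is small. Choose $\sigma$ in Lemma \ref{bar} so that $4\sigma\le1-\kappa$. Take $R_0\ge3$, and take $\delta$ so small that $Q\subset D_{\delta/2}$. Subtracting $\int\psi\,d\nu$ from $\psi$ and normalizing, we may assume that $F^\psi=0$ and $\|\psi\|\le1$.

Let $v=w^\eps_\psi-U^\psi(y,z/\eps)$. By the first inequality in (\ref{err}) and Lemma \ref{decay},
\[
|L^\eps v|\le Cz\zeta^{\gamma-\kappa}\le C\eps^{\kappa-\gamma}z^{4\sigma}\Phi\ \text{ on }N^\eps,\qquad|v|\le C\eps^{\kappa-\gamma}\ \text{ for }z=\delta .
\]
Let $e_1$ and $e_2$ be the maxima of $|v|$ on $\{\zeta=R_0\}$ and on $\{\zeta=2R_0\}$. Comparison with $\Phi^+$, together with (\ref{match}), gives two bounds on $N^\eps$:
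\begin{equation}\label{two}
|v|\le e_1+C\eps^{\kappa-\gamma}\Phi,\qquad|v|\le C\big(e_1p(\eps)+\eps^{\kappa-\gamma}\big)\Phi .
\end{equation}
The first one implies $e_2\le e_1+C\eps^\kappa|\ln\eps|$.

Let $v^\eps$ solve $M^\eps v^\eps=0$ in $\{0<\zeta<2R_0\}$, with the same boundary values as $U^\psi$. On $\{\zeta=R_0\}$, Lemma \ref{cyl} and the maximum principle give
\[
|v^\eps-U^\psi|\le C\eps^\kappa,\qquad|w^\eps_\psi-v^\eps|\le(1-w^\eps_{1,2R_0})\,e_2\le(1-c)\,e_2,
\]
with $c>0$ independent of $\eps$. Hence $e_1\le C\eps^\kappa+(1-c)e_2$, and so $e_1\le C\eps^\kappa|\ln\eps|$.

In all three cases, $\eps^{-\gamma}\le|\ln\eps|\,p(\eps)$. The second bound in (\ref{two}) and Lemmas \ref{decay} and \ref{collar} now show that, for $z=\delta/2$,
\[
|w^\eps_\psi|\le C\eps^\kappa|\ln\eps|\,p(\eps)\le C'\eps^\kappa|\ln\eps|\,w^\eps_1 .
\]
Extend $\psi$ by zero to the other components, and let $1_S$ be the indicator function of $S$. Since $w^\eps_1>0$ on $\Gamma$, we can iterate (\ref{ren}) to get $u^\eps_\psi=\sum_{j\ge0}((1-w_1^\eps)P^\eps)^jw^\eps_\psi$ on $\Gamma$. The operators in this series are positive, so
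\[
|u^\eps_\psi|\le C'\eps^\kappa|\ln\eps|\,u^\eps_{1_S}
\]
on $\Gamma$. By the maximum principle, the same holds in $D_{\delta/2}$. The ratio $u^\eps_\psi/u^\eps_{1_S}$ is the conditional expectation in the theorem. The logarithm is removed by applying this result with a slightly larger $\kappa$. \qed

\section{Resonant boundaries. Examples and remarks}\label{sres}

Theorem \ref{res} rests on the following lemma. In its proof, $\Phi_\gamma$ and $\Theta$ are taken in the variables $(y,\zeta)$, as in Section \ref{slayer}.

\begin{lemma}\label{dense}
Under the assumptions of Theorem \ref{res}, the functions $F^\psi$, $\psi\in C(S)$, are dense in $C(\T)$.
\end{lemma}

\proof Let $\mathfrak n$ be a finite signed measure on $\T$ that annihilates every $F^\psi$. We must show that $\mathfrak n=0$. Fix $y_0\in S$; we may assume that $\theta(y_0)=0$. For continuous $f$ that are $O(\zeta^\gamma)$ as $\zeta\to+\infty$, put
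\[
\mathcal F(f)=\operatorname*{LIM}_{j\to\infty}\int_{[0,\ell)}\frac f{\Phi_\gamma}(y_0,e^{\vartheta+j\ell})\,\mathfrak n(d\vartheta),
\]
where LIM is a Banach limit. Then $\mathcal F(U^\psi)=0$ for all $\psi$.

For $\phi\in C_c^\infty(S\times\R)$ and $\zeta\ge0$, let $G\phi=\mathrm E\int_0^\tau\phi(Y_t,Z_t)\,dt$. Starting from a compact set, the process is absorbed within unit time with probability bounded below. Hence the expected time that it spends in this set before $\tau$ is bounded. The probability of ever reaching the set is at most $CU^1$. Therefore $|G\phi|\le C\|\phi\|U^1$, where $C$ depends only on the support of $\phi$. Also $MG\phi=-\phi$, and $G\phi=0$ at $\zeta=0$.

Thus $\mathcal G=\mathcal F\circ G$ is a distribution on $S\times\R$ that vanishes for $\zeta<0$. Suppose that $f$ is smooth on $S\times\R$, that $f=O(\zeta^\gamma)$ as $\zeta\to+\infty$, and that $Mf$ has compact support. By Lemma \ref{comp}(ii), $f=U^{f(\cdot,0)}-G(Mf)$ for $\zeta\ge0$. Hence
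\begin{equation}\label{dual}
\mathcal F(f)=-\mathcal G(Mf).
\end{equation}
For compactly supported $f$, the left-hand side is zero. So $M^*\mathcal G=0$ on $S\times\R$, and $\mathcal G$ is smooth. By Aronszajn's theorem \cite{Ar}, a solution of a second order elliptic equation with smooth real coefficients on a connected manifold is zero if it vanishes on an open set. Therefore $\mathcal G=0$.

Now let $F\in C^\infty(\T)$ and $R\ge R_0$. Let $U$ solve $MU=0$ in $\{\zeta>R\}$, with $U=F(\Theta)\Phi_\gamma$ at $\zeta=R$ and $U=O(\zeta^\gamma)$. It is obtained as a limit of solutions on finite cylinders, which are bounded by $C\Xi^+$. Let $f$ be $U$ times a smooth cutoff that vanishes for $\zeta\le2R$ and equals one for $\zeta\ge3R$. By (\ref{dual}) and Lemma \ref{comp}(iii), $0=\mathcal F(f)=\int F\,d\mathfrak n+O(1/R)$. Letting $R\to\infty$, we get $\mathfrak n=0$. \qed

\medskip\noindent
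{\it Proof of Theorem \ref{res}.} Put $\mathcal TF(t)=\int F(\vartheta-t)\,\mu^x(d\vartheta)$. If $\mu^x$ is a multiple of the Lebesgue measure, the main term in (\ref{asym}) does not depend on $\eps$.

Conversely, suppose that the limit exists for all $\psi$. Then the periodic function $\mathcal TF^\psi/\mathcal TF^1$ is constant for each $\psi$. By Lemma \ref{dense}, the range of $\mathcal T$ is the line spanned by $\mathcal TF^1$. This line contains the nonzero constant $\mathcal T1$. So $\mathcal TF$ is constant for every $F$, that is, $\mu^x$ is translation invariant.

If $S$ is attracting, then (\ref{mu}) gives $\int e^{2\pi\ii\vartheta/\ell}\mu^x(d\vartheta)-e^{2\pi\ii\Theta(x)/\ell}\to0$ as $x\to S$. Thus this Fourier coefficient of $\mu^x$ is nonzero for $x$ close to $S$. \qed

\medskip
In the two examples below, $D$ is the unit disc, $(r,y)$ are polar coordinates, $z=1-r$, and $\tilde L=\frac12\Delta$. We fix a smooth function $\chi(r)\in[0,1]$, equal to $0$ near $r=0$ and to $1$ near $r=1$.

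\medskip\noindent
{\bf Example 1 (no limit, although $\alpha>0$).} Let $n=2$ and $\xi=\partial_y+z\partial_z$. Put
\begin{gather*}
\xi_1=\chi\xi+(1-\chi)r^{-1}\partial_y,\qquad\xi_2=(\chi z^2+1-\chi)\partial_r,\\
v_0=-\chi\xi,\qquad v_1=\cos y\;\xi_2-\sin y\;\xi_1,\qquad v_2=\sin y\;\xi_2+\cos y\;\xi_1 .
\end{gather*}
Near the origin, $v_1$ and $v_2$ are the Cartesian coordinate fields. All the fields are smooth, and (a)--(c) hold. We have $\hat v_0=-\xi$, $\hat v_1=-\sin y\;\xi$ and $\hat v_2=\cos y\;\xi$. So $K=\frac12\xi^2-\xi$ and $\alpha\equiv\frac12$, and the hypotheses of \cite{FK1} are satisfied. The boundary is attracting and resonant, with $\omega=dy$ and $\ell=2\pi$.

The oscillation can be seen directly. For $\psi=e^{\ii y}$, rotation invariance of $M$ gives $U^\psi=e^{\ii y}f(\zeta)$, where $f$ is bounded, $f(0)=1$, and
\[
\tfrac12(\zeta\partial_\zeta+\ii)^2f-(\zeta\partial_\zeta+\ii)f+\tfrac12f''=0 .
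\]
Infinity is a regular singular point of this equation, with solutions asymptotic to $\zeta^{-\ii}$ and to $\zeta^{2-\ii}$. Hence $f\sim c\zeta^{-\ii}$ with $c\ne0$, and $F^\psi(\vartheta)=ce^{-\ii\vartheta}$. By Theorem \ref{main},
\[
u^\eps_{\cos y}(x)=\operatorname{Re}\big(c\,h(x)\,e^{\ii\ln\eps}\big)+o(1),\qquad h(x)=\int e^{-\ii\vartheta}\mu^x(d\vartheta),
\]
and $|h(x)|\to1$ as $x\to S$.

\medskip\noindent
{\bf Example 2 (the exponent $\kappa_*$ cannot be improved).} Let $b>0$ and $v_0=-b\chi z\partial_z$. Let $v_1,\dots,v_4$ be the fields $\chi\partial_y$, $\chi z\partial_z$, $(1-\chi)\partial_{x_1}$, $(1-\chi)\partial_{x_2}$. Then $L^\eps$ is invariant under rotations and reflections, and $S$ is attracting and not flat. We have $\cL_\lambda=\frac12(\partial_y^2+\lambda^2-2b\lambda)$, and so $\kappa_*=\sqrt{b^2+1}-b\in(0,1)$.

For $\psi=\cos y$, symmetry gives $\overline u=0$ and $u^\eps_\psi=f^\eps(z)\cos y$. Apply the maximum principle in the half-disc $\{\cos y>0\}$. It gives $u^\eps_\psi\ge0$ there, and then $u^\eps_\psi\ge w^\eps_{\psi,2R_0}$ for $\zeta\le2R_0$. By Lemma \ref{cyl}, $f^\eps(R_0\eps)\ge c>0$.

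Let $\kappa>\kappa_*$, so that $\kappa^2+2b\kappa>1$. If $R_0$ is large, then $(z^{-\kappa}-\delta^{-\kappa})\cos y$ is a subsolution in $N^\eps\cap\{\cos y>0\}$. Comparison gives $f^\eps(\delta/2)\ge c'\eps^\kappa$. Thus the estimate of Theorem \ref{rate} fails for every exponent larger than $\kappa_*$.

\medskip\noindent
{\bf Remarks.} If $H^1(S;\R)=0$, every closed form on $S$ is exact. Flatness would then imply $\Lambda\equiv0$, which is excluded by (d). So, for a ball in dimension $d\ge3$, the hypotheses of \cite{FK1} already give a power rate of convergence in total variation. If $d=2$, each component is a circle, and under (d) it is flat exactly when it is resonant. So each non-resonant component of a planar domain is covered by Theorem \ref{rate}.

Two situations are left open. For components that are flat but not resonant, we prove convergence without a rate. We also do not treat components that violate (d), such as those along which all the $b_i$ vanish.

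\end{document}
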